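\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\widehat{\mu}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[A short proof of quantitative Fourier decay]{Fourier decay for curved images of self-similar measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note concerns the explicit Fourier decay bounds of Banaji and Yu for the image of a non-expanding self-similar measure on $\RR^k$ under a $C^2$ function with invertible Hessian. We give a short, self-contained proof of both of their bounds. It treats homogeneous and inhomogeneous measures at once and involves no counting of frequencies. As a result, the Assouad dimension drops out of the exponents.

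For $C^{2k}$ functions, and so for all $C^2$ functions when $k=1$, a small change to the proof gives faster decay. For example, for measures with one missing digit in a large base we obtain exponents approaching the optimal value $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
The Fourier transform of a self-similar measure need not decay, but Kaufman~\cite{K} discovered that a nonlinear change of variable can force it to. Write $e(t)=e^{-2\pi i t}$. Given a Borel probability measure $\mu$ on $\RR^k$ and a continuous $f\colon\RR^k\to\RR$, let $\mu_f$ be the image of $\mu$ under $f$, so that
\[
\hmu(\eta)=\int e(\langle\eta,x\rangle)\,d\mu(x),\qquad
\widehat{\mu_f}(\xi)=\int e(\xi f(x))\,d\mu(x).
\]
Banaji and Yu \cite[Theorem~1.1]{BY} bounded $\widehat{\mu_f}$ in terms of dimensions of $\mu$. Our aim is to give a simpler proof of their theorem. The proof yields the following stronger statement.

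\begin{thm}\label{thm:main}
Let $\mu$ be a non-expanding self-similar measure on $\RR^k$, $k\geq1$, and suppose that
\begin{equation}\label{e:alpha}
\alpha\coloneqq\max\Big\{\kappa_2-\frac k2,\ d_\infty+\kappa_1-k\Big\}>0 .
\end{equation}
Let $f\colon\RR^k\to\RR$ be a $C^2$ function whose Hessian is invertible at each point of $\supp(\mu)$. Then for every $0<\sigma<\alpha/(2+\alpha)$,
\begin{equation}\label{e:decay}
|\widehat{\mu_f}(\xi)|\ll|\xi|^{-\sigma}\qquad(\xi\neq0).
\end{equation}
In particular, if $\kappa_2>k/2$ then \eqref{e:decay} holds for
\begin{equation}\label{e:BY2}
0<\sigma<\frac{2\kappa_2-k}{4+2\kappa_*-k},
\end{equation}
and if $d_\infty+\kappa_1>k$ then it holds for
\begin{equation}\label{e:BY1}
0<\sigma<\frac{d_\infty+\kappa_1-k}{2-k+2\kappa_*+\kappa_1-d_\infty}.
\end{equation}
\end{thm}

The ranges \eqref{e:BY2} and \eqref{e:BY1} are those of~\cite{BY}. Ours is strictly larger than the first when $\kappa_*>\kappa_2$, and strictly larger than the second when $\kappa_*>d_\infty$.

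\subsubsection*{A note on terminology}
\begin{itemize}
\item The exponents $\kappa_1,\kappa_2$ are the Fourier $l^1$ and $l^2$ dimensions, $d_\infty$ is the Frostman exponent, and $\kappa_*$ is the Assouad dimension of the support. These and the non-expanding condition are defined in Section~\ref{sec:pre}. Arbitrary overlaps are allowed.
\item Up to sign, the Gaussian curvature of the graph of $f$ is the Hessian determinant divided by $(1+|\nabla f|^2)^{(k+2)/2}$. So our hypothesis on $f$ is the curvature hypothesis of~\cite{BY}.
\item Both $X\ll Y$ and $X=O(Y)$ mean that $|X|$ is at most a constant times $Y$. Constants may depend on $\mu$, $f$ and fixed exponents such as $\sigma,\beta,\eps$, but never on frequencies, scales, points or words. We write $B_r(x)$ for a closed ball, and $B_r=B_r(0)$.
\end{itemize}

\subsection{Remarks about Theorem~\ref{thm:main}}
Kaufman's argument for Bernoulli convolutions was extended to homogeneous self-similar measures on the line, with explicit exponents, by Mosquera and Shmerkin~\cite{MS}. Inhomogeneous measures on the line were treated by Algom, Chang, Wu and Wu~\cite{ACWW} and by Baker and Banaji~\cite{BB}. The sequel~\cite{BY2} to~\cite{BY} covers analytic maps $\RR^k\to\RR^d$, without explicit exponents. To our knowledge, the only earlier proof of \eqref{e:BY2} and \eqref{e:BY1} is the one in \cite[Section~3]{BY}.

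That proof lifts $\mu$ to the graph of $f$, assigns each small copy of $\mu$ to a dyadic cube of the same size, and obtains one frequency per cube from the tangent plane there. H\"older's inequality is applied to the sum over cubes. Many of the frequencies can lie in the same unit ball, so they must then be counted. This is done with a separation lemma for tangent planes and a covering argument based on the Assouad dimension \cite[Lemma~3.4 and Claim~3.7]{BY}.

\begin{rem}
We make two changes.
\begin{itemize}
\item We linearise $f$ at \emph{every} point of a small copy, and average over that point. The copies then add up to $\mu$ again, however they overlap. What remains is an average of $|\hmu|$ against a dilated image of $\mu$ under $\nabla f$. Neither the graph nor the cubes are needed.
\item We add up the mass in each unit ball of frequencies \emph{before} applying H\"older's inequality. This is just the $\mu$-mass of a set of small diameter, which $d_\infty$ and $\kappa_2$ control directly. Thus there is nothing to separate or to count.
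\end{itemize}
We also do without $L^q$ dimensions and the identity $d_2=\kappa_2$ quoted in \cite[Lemma~2.1]{BY}. Only textbook calculus and Fourier analysis are used.
\end{rem}

The ingredients have the following sources. Linearising on small copies goes back to Kaufman, and for homogeneous measures the convolution structure already presents the outcome as an integral~\cite{K,MS}. Using H\"older's inequality and the $l^p$ dimensions in this problem is the idea of Banaji and Yu. Our Lemma~\ref{lma:average} is a variant of Bourgain's elementary estimate for the multiplicative convolution of two measures \cite[Theorem~7]{Bo}, and its proof is close to the one recorded by Orponen, de Saxc\'e and Shmerkin \cite[Section~2]{OSS}. Lequen and Sahlsten~\cite{LS} use a related smoothing step for Patterson--Sullivan measures.

\subsection{Smoother pushforward maps}
With enough derivatives, the same argument can be run without any linearisation error.

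\begin{thm}\label{thm:smooth}
In the setting of Theorem~\ref{thm:main}, suppose that $f$ is $C^{2k}$, which is automatic if $k=1$. Then \eqref{e:decay} holds for every $0<\sigma<\alpha/2$.
\end{thm}

\begin{exm}[Cantor--Lebesgue measure]
Here $k=1$ and $\kappa_2=\log2/\log3$, so any $\sigma<0.0654\dots$ is admissible. The explicit value in \cite[Example~1.3]{BY} is $0.061\dots$.
\end{exm}

\begin{exm}[Missing digit measures]
Let $\mu$ be the natural measure on the numbers in $[0,1]$ that omit one given digit in base $b$. As $b\to\infty$ we have $d_\infty=\log(b-1)/\log b\to1$, and $\kappa_1\to1$ by a theorem of Chow, Varj\'u and Yu \cite[Theorem~2.6]{CVY}. So Theorem~\ref{thm:smooth} gives the exponent $1/2-o(1)$, in place of $1/3-o(1)$ in \cite[Example~1.4]{BY}. No exponent above $1/2$ is possible, since $\mu_f$ is singular.
\end{exm}

\subsection{Structure of paper}
Section~\ref{sec:pre} gives the definitions and their immediate consequences. Section~\ref{sec:proof} proves one averaging lemma and deduces Theorem~\ref{thm:main}. Section~\ref{sec:further}, on which the main proof does not depend, contains the proof of Theorem~\ref{thm:smooth} and two further variants.

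\section{Preliminaries}\label{sec:pre}

\subsection{Dimension exponents}
Let $\mu$ be a Borel probability measure on $\RR^k$ with compact support $K$. Define
\begin{align*}
\kappa_p&=\sup\Big\{0\leq s<k:\int_{B_R}|\hmu(\eta)|^p\,d\eta\ll R^{k-s}\text{ for }R\geq1\Big\},\\
d_\infty&=\sup\big\{s\geq0:\mu(B_\delta(x))\ll\delta^s\text{ for }x\in\RR^k,\ \delta>0\big\}.
\end{align*}
The Assouad dimension $\kappa_*\leq k$ is the infimum of those $s$ for which every set $K\cap B_\rho(x)$ can be covered by $O((\rho/\delta)^s)$ balls of diameter $\delta$, uniformly in $x\in K$ and $0<\delta<\rho$.

\begin{lma}\label{lma:pairs}
For every $\eps>0$ and $0<\delta\leq1$,
\[
P(\delta)\coloneqq(\mu\times\mu)\{(x,y):|x-y|\leq\delta\}\ll\delta^{\kappa_2-\eps}.
\]
Moreover, $\max\{\kappa_2,d_\infty\}\leq\kappa_*$.
\end{lma}

\begin{proof}
Both facts are standard. Writing a Gaussian as a Fourier integral,
\begin{align*}
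P(\delta)&\ll\iint e^{-\pi|x-y|^2/\delta^2}\,d\mu(x)\,d\mu(y)
=\delta^k\int|\hmu(\eta)|^2e^{-\pi\delta^2|\eta|^2}\,d\eta\\
&\leq\delta^k\sum_{j\geq1}e^{-\pi(j-1)^2}\int_{B_{j/\delta}}|\hmu(\eta)|^2\,d\eta\ll\delta^{\kappa_2-\eps}.
\end{align*}
Clearly $P(\delta)\ll\delta^{d_\infty-\eps}$ too. On the other hand, $K$ has a partition into $m\ll\delta^{-\kappa_*-\eps}$ Borel sets $Q$ of diameter at most $\delta$, and $P(\delta)\geq\sum_Q\mu(Q)^2\geq1/m$ by Cauchy--Schwarz. Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Non-expanding self-similar measures}
The measure $\mu$ is \emph{self-similar} if $\mu=\sum_{i=1}^Np_i\mu_{S_i}$, where the weights $p_i>0$ sum to $1$ and $S_i(x)=r_iO_ix+t_i$ with $0<r_i<1$ and $O_i$ orthogonal. It is \emph{non-expanding} if the maps can be chosen so that, for every $\eps>0$, there are only $O(e^{\eps n})$ distinct products $O_{i_1}\dotsb O_{i_n}$.

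For a word $w=i_1\dots i_n$, let $S_w=S_{i_1}\circ\dots\circ S_{i_n}$, with linear part $A_w$ and contraction ratio $r_w$. Put $p_w=p_{i_1}\dotsb p_{i_n}$ and $\mu_w=\mu_{S_w}$. Then $\mu_w$ is a probability measure on $S_w(K)\subseteq K$, and
\begin{equation}\label{e:scaling}
|\widehat{\mu_w}(\eta)|=|\hmu(A_w^T\eta)|.
\end{equation}
Given $0<r<1$, let $W_r$ consist of the words with $r_w\leq r$ that have no proper prefix with this property. Iterating the self-similarity relation gives
\begin{equation}\label{e:stopping}
\mu=\sum_{w\in W_r}p_w\mu_w,\qquad r\min_ir_i<r_w\leq r\quad(w\in W_r).
\end{equation}
Let $L_r=\{A_w:w\in W_r\}$. Words in $W_r$ have length at most some $n\ll1+\log(1/r)$. They give at most $(n+1)^N$ different ratios and, if $\mu$ is non-expanding, $O(e^{\eps n})$ different orthogonal parts for every $\eps>0$. Hence in that case
\begin{equation}\label{e:few}
\#L_r\ll r^{-\eps}\qquad\text{for every }\eps>0.
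\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Averaging the Fourier transform}
We first show that $|\hmu|$ is small on average over any stretched copy of $\mu$. Self-similarity plays no part here. Put $\Phi(\eta)=(1+|\eta|)^{-2k}$.

\begin{lma}\label{lma:average}
Let $\mu$ be a compactly supported Borel probability measure on $\RR^k$ satisfying \eqref{e:alpha}, and fix $0<\beta<\alpha$ and $C\geq1$. Let $R\geq1$, let $E\subseteq\RR^k$ be a ball, and let $g\colon E\to B_{CR}$ be a continuous map with
\begin{equation}\label{e:stretch}
|g(x)-g(y)|\geq C^{-1}R\,|x-y|\qquad(x,y\in E).
\end{equation}
Then, with constants depending only on $\mu$, $\beta$ and $C$,
\[
\int_E|\hmu(g(x))|\,d\mu(x)\ll\int_E(\Phi*|\hmu|)(g(x))\,d\mu(x)\ll R^{-\beta}.
\]
\end{lma}

\begin{proof}
Fix $\phi\in C_c^\infty(\RR^k)$ equal to $1$ on $K$. Then $\hmu=\widehat{\phi\mu}=\widehat\phi*\hmu$ and $|\widehat\phi|\ll\Phi$, which gives the first inequality. For the second we may assume $R\geq2C$, since $\Phi*|\hmu|$ is bounded.

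Let $\nu$ be the image of $\mu|_E$ under $g$, and let $H(\eta)=\nu(B_1(\eta))$. By \eqref{e:stretch}, two points that $g$ sends into a common unit ball are within $2C/R$ of each other. So the definition of $d_\infty$ and Lemma~\ref{lma:pairs} give, for every $\eps>0$,
\begin{gather*}
\|H\|_\infty\leq\sup_x\mu(B_{2C/R}(x))\ll R^{-d_\infty+\eps},\\
\|H\|_2^2=\iint\vol\big(B_1(u)\cap B_1(v)\big)\,d\nu(u)\,d\nu(v)\ll P(2C/R)\ll R^{-\kappa_2+\eps}.
\end{gather*}
As $\Phi$ varies by a bounded factor on unit balls, $\Phi*\nu\ll\Phi*\mathbf 1_{B_1}*\nu=\Phi*H$. As $\Phi$ is integrable, it follows that $\|\Phi*\nu\|_q\ll\|H\|_q$ for $1\leq q\leq\infty$.

By Fubini's theorem, the integral to be bounded equals $\int|\hmu|\,(\Phi*\nu)\,d\eta$. Since $\nu$ lives on $B_{CR}$, the region $|\eta|>2CR$ contributes at most $\int_{|z|>CR}\Phi(z)\,dz\ll R^{-k}$. On the rest we use H\"older's inequality with $1/p+1/q=1$, and obtain
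\begin{equation}\label{e:holder}
\int|\hmu|\,(\Phi*\nu)\,d\eta\ll\|\hmu\|_{L^p(B_{2CR})}\|H\|_q+R^{-k}.
\end{equation}
The product on the right is $O(R^{k/2-\kappa_2+\eps})$ for $p=2$, and $O(R^{k-\kappa_1-d_\infty+2\eps})$ for $p=1$. Since $\beta<\alpha\leq k$, the better of these two choices proves the lemma.
\end{proof}

\subsection{Linearising at every point}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\beta<\alpha$. We may assume $|\xi|>1$. Let $|\xi|^{-1}\leq r<1$, and put
\[
G(x)=\sum_{A\in L_r}\big|\hmu\big(\xi A^T\nabla f(x)\big)\big|.
\]
If $w\in W_r$ and $x,y\in S_w(K)$, then $f(y)=f(x)+\langle\nabla f(x),y-x\rangle+O(r^2)$ by Taylor's theorem. Using \eqref{e:scaling}, we find that for every $x\in S_w(K)$,
\begin{equation}\label{e:linearise}
\Big|\int e(\xi f(y))\,d\mu_w(y)\Big|\leq|\widehat{\mu_w}(\xi\nabla f(x))|+O(|\xi|r^2)\leq G(x)+O(|\xi|r^2).
\end{equation}
The left side does not depend on $x$, and $G$ does not depend on $w$. Integrate with respect to $p_w\,d\mu_w(x)$ and sum over $w\in W_r$. Applying \eqref{e:stopping} on both sides gives
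\begin{equation}\label{e:reassemble}
|\widehat{\mu_f}(\xi)|\leq\int G\,d\mu+O(|\xi|r^2).
\end{equation}

By the inverse function theorem for $\nabla f$ and compactness, $K$ is covered by finitely many balls $E$, independent of $\xi$ and $r$, on each of which $|\nabla f|\ll1$ and $|\nabla f(x)-\nabla f(y)|\gg|x-y|$. Each $A\in L_r$ is a similarity with ratio comparable to $r$. So on each ball Lemma~\ref{lma:average} applies to $g=\xi A^T\nabla f$, with $R=|\xi|r$ and a constant $C$ independent of $\xi$, $r$ and $A$. Thus \eqref{e:reassemble} becomes
\begin{equation}\label{e:final}
|\widehat{\mu_f}(\xi)|\ll\#L_r\cdot(|\xi|r)^{-\beta}+|\xi|r^2.
\end{equation}
Take $r=|\xi|^{-(1+\beta)/(2+\beta)}$. By \eqref{e:few}, the right side is $O(|\xi|^{\eps-\beta/(2+\beta)})$ for every $\eps>0$. As $\beta<\alpha$ was arbitrary, \eqref{e:decay} holds for all $0<\sigma<\alpha/(2+\alpha)$.

Finally, the increasing function $t\mapsto t/(2+t)$ sends $\kappa_2-k/2$ and $d_\infty+\kappa_1-k$, when these are positive, to
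\[
\frac{2\kappa_2-k}{4+2\kappa_2-k}\qquad\text{and}\qquad\frac{d_\infty+\kappa_1-k}{2-k+d_\infty+\kappa_1}
\]
respectively. Since $\kappa_2,d_\infty\leq\kappa_*$ by Lemma~\ref{lma:pairs}, these numbers are at least the upper limits in \eqref{e:BY2} and \eqref{e:BY1}.
\end{proof}

\section{Further developments and open questions}\label{sec:further}

\subsection{Removing the linearisation error}
At scale $|\xi|^{-1/2}$ the Taylor remainder can be absorbed into the cut-off $\phi$, as is usual in wave packet decompositions. The possibility of dropping the linearisation error in special cases was raised in \cite[Remark~3.8]{BY}.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $|\xi|>1$ and $r=|\xi|^{-1/2}$, and let $\phi$ be as in the proof of Lemma~\ref{lma:average}. For $w\in W_r$ and $x\in S_w(K)$, put
\[
h(y)=f(S_wy)-f(x)-\langle\nabla f(x),S_wy-x\rangle,\qquad a(y)=\phi(y)\,e(\xi h(y)).
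\]
On $\supp(\phi)$ we have $|S_wy-x|\ll r$. Hence $\nabla h(y)=A_w^T(\nabla f(S_wy)-\nabla f(x))=O(r^2)$ there, and the derivatives of $h$ of order $2\leq j\leq2k$ are $O(r^j)$. Since $|\xi|r^2=1$, the function $a$ and its derivatives up to order $2k$ are bounded uniformly in $\xi$, $w$ and $x$. Its support is fixed, so integration by parts gives $|\widehat a|\ll\Phi$. Therefore
\[
\Big|\int e(\xi f(y))\,d\mu_w(y)\Big|=\big|\widehat{a\mu}\big(\xi A_w^T\nabla f(x)\big)\big|\ll\sum_{A\in L_r}(\Phi*|\hmu|)\big(\xi A^T\nabla f(x)\big).
\]
This replaces \eqref{e:linearise}. Average over $x$ and $w$ as before, and apply the second inequality of Lemma~\ref{lma:average} with $R=|\xi|^{1/2}$. For all $0<\beta<\alpha$ and $\eps>0$ we get $|\widehat{\mu_f}(\xi)|\ll\#L_r\cdot R^{-\beta}\ll|\xi|^{\eps-\beta/2}$.
\end{proof}

The factor $1/2$ cannot be increased in general. Normalised Lebesgue measure on $[-1,1]^k$ has $\alpha=k$, and for $f(x)=|x|^2$ the Fresnel integral shows that the decay exponent is exactly $k/2$.

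\subsection{Other Fourier dimensions}
Banaji and Yu also give a bound for each $1<p<2$ \cite[Theorem~3.5]{BY}, and this too follows from \eqref{e:holder}. Let $q=p/(p-1)$. The $L^q$ dimension $d_q$ is the supremum of those $s$ for which $\sum_D\mu(D)^q\ll\delta^{(q-1)s}$, the sum being over dyadic cubes of side $\delta$. Taking $\delta$ comparable to $1/R$ in the proof of Lemma~\ref{lma:average}, we have
\[
\|H\|_q^q=\int_E\int_{B_1(g(x))}H^{q-1}\,d\eta\,d\mu(x)\ll\int\mu(B_{2C/R}(x))^{q-1}\,d\mu(x)\ll\sum_D\mu(D)^q.
\]
So $\|H\|_q\ll R^{-d_q/p+\eps}$, and \eqref{e:decay} holds in the ranges $\sigma<\alpha/(2+\alpha)$ and $\sigma<\alpha/2$ of our two theorems with $\alpha$ replaced by $(d_q+\kappa_p-k)/p$, if this is positive. The first range is that of \cite[Theorem~3.5]{BY} with $\kappa_*$ lowered to $d_q$.

\subsection{Expanding systems}
Inequality \eqref{e:final} does not use the non-expanding condition. If we know only that $\#L_r\ll r^{-\theta}$ for some $0\leq\theta<\alpha$, then the choice $r=|\xi|^{-(1+\beta)/(2+\beta+\theta)}$ gives \eqref{e:decay} for
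\[
0<\sigma<\frac{\alpha-\theta}{2+\alpha+\theta}.
\]
For faster growth the argument gives nothing.

\begin{ques}
Is Theorem~\ref{thm:main} true, with the same exponent, for all self-similar measures satisfying \eqref{e:alpha}?
\end{ques}

\end{document}
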